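\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\sloppy

\title{A Short Proof of the Fundamental Limits of Distributed Caching in D2D Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We consider a single-hop Device-to-Device (D2D) network of $n$ users, each caching $M$ out of $m$ files. Ji, Caire and Molisch showed that, for integer $t=Mn/m$, any demand can be met at rate $(n-t)/t$, and that spatial reuse does not improve the resulting throughput scaling law. We give a simpler proof of this rate. Each packet is split once, according to the ways of seating the users in a row, and each piece is cached by the users in the $t$ front seats. Delivery takes one round for each of the $n-t$ back seats, and each round costs $1/t$. No second splitting and no binomial coefficient is needed. We also derive the converse bounds, with and without reuse, from a single entropy inequality and with no case analysis on the cache size.
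\end{abstract}

\section{Introduction}
\label{sec:intro}

On-demand video makes many users ask for the same few files, at different times. If the devices store parts of these files in advance, they can serve one another without help from the infrastructure. Two mechanisms make this efficient. With \emph{spatial reuse}, many short links operate at once. With \emph{coded multicasting}, one transmission serves many users.

Coded multicasting was introduced by Maddah-Ali and Niesen \cite{MAN}, for a base station serving $n$ users that each cache $M$ out of $m$ files. The base station sends sums of sub-packets, and each intended receiver knows every term except the one it wants. For integer $t=Mn/m$, this gives the rate $(n-t)/(t+1)$.

Ji, Caire and Molisch \cite{JCM13} removed the base station. Their main theorem states that the users alone can achieve the rate $(n-t)/t$. They also showed that adding spatial reuse changes the throughput by at most a constant factor, for a given link rate. The proofs appear in \cite{JCM16}.

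The shortest proof of that theorem known to us is the account by Yapar, Wan, Schaefer and Caire \cite[Sec.~II]{YWSC}. It splits a file according to the $t$-subsets of the users, splits each part again among $t$ senders, and matches every missing piece to a message. The cache size and the rate are then evaluated as ratios of binomial coefficients. The same paper interprets the scheme as $n$ instances of the scheme of \cite{MAN}. A different line of work, e.g., \cite{ZCJ}, keeps the rate and reduces the number of sub-packets, by means of a finer classification of the packets.

\section{Overview of the Main Results}
\label{sec:overview}

The theorem puts no limit on the number of sub-packets, so we choose the labels to make the proof as easy as possible. The contributions are as follows:
1) we prove the main theorem of \cite{JCM13} in full (Theorem~\ref{th:1}), labelling the sub-packets by permutations of the users, so that the cache size and the rate can be read off without computation;
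2) to make the whole argument against a cumulative gain self-contained, we prove the remaining results of \cite{JCM13}, in equal or stronger form (Theorems~\ref{th:2}--\ref{th:4}). Only the chain rule and Fano's inequality are assumed.

Several ingredients are borrowed. Cancelling cached terms from a sum and memory sharing come from \cite{MAN}. Our code is a refinement of that of \cite{JCM13,JCM16}, so what is simplified is the proof and not the code (see Section~\ref{sec:disc}). Orderings of the receivers and circular permutations were used by Naderializadeh, Maddah-Ali and Avestimehr \cite{NMA} to schedule transmissions in interference networks, as a further splitting of a subset-based placement. The bound of Lemma~\ref{lem:1}, its chain-rule step and the comparison (\ref{eq:half}) are due to Yu, Maddah-Ali and Avestimehr \cite{YMA}, for a base station with a large library. We reprove them, choosing the demands greedily. The disk packing in Theorem~\ref{th:4} goes back to Gupta and Kumar \cite{GK}.

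Section~\ref{sec:model} recalls the model. Section~\ref{sec:main} contains the results and their proofs, Section~\ref{sec:example} an example, and Section~\ref{sec:disc} a comparison with the earlier arguments.

\section{Network Model and Problem Definition}
\label{sec:model}

We use the model of \cite{JCM13}. There are $n\ge2$ users on a regular grid in the unit square. Under the \emph{protocol model} with parameters $r,\Delta>0$, a receiver hears a transmitter if and only if their distance is less than $r$ and every other active transmitter is at distance at least $(1+\Delta)r$ from the receiver. A transmitter sends $C_r$ bits per channel use.

The library has $m$ files. Each file consists of $L$ packets of $B$ bits, and all bits are independent and uniform. User $u$ requests a \emph{segment} $V_u$, that is, $L'$ consecutive packets of one file. We write $F=BL'$ for its size. The \emph{demand}, which lists the requested files and starting points, is arbitrary and known to all users.\footnote{The starting points are random in \cite{JCM13} and worst-case in \cite{JCM16}. For each $L$ there are finitely many choices, all of positive probability, so the error probability vanishes under one convention if and only if it does under the other.} As in \cite{JCM13}, asynchronous requests are modelled by fixing $L'$ and letting $L\to\infty$.

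\begin{defn}
{\bf (Caching Phase)} Before the demand is known, each user $u$ stores a function $Z_u$ of the library, of at most $MBL$ bits. \hfill $\lozenge$
\end{defn}

\begin{defn}
{\bf (Delivery Phase)} Each user $u$ sends a message of $R_uF$ bits, computed from $Z_u$ and the demand. It then estimates $V_u$ from $Z_u$, the demand and the messages it has received. The \emph{rate} is $\sum_uR_u$. \hfill $\lozenge$
\end{defn}

A rate $R$ is \emph{achievable} if, for all large $L$, there are codes of rate at most $R$ whose error probability, maximized over users and demands, vanishes as $B\to\infty$. Rounding effects of $o(B)$ bits are disregarded. The infimum of the achievable rates is $R^*(M)$.

\begin{defn}
{\bf (Transmission policy)} A transmission policy selects the active links in each channel use, subject to the protocol model. If it delivers the messages for every demand within $t_s$ channel uses, the \emph{throughput} is $F/t_s$. \hfill $\lozenge$
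\end{defn}

The supremum of the throughputs of achievable schemes is $T^*(M)$. We assume $m/n\le M\le m$, since otherwise the caches either cannot hold the library or have room to spare. Statements about throughputs and ratios exclude the trivial case $M=m$.

\section{Main Results}
\label{sec:main}

\subsection{Transmission range $r\ge\sqrt2$}

Here one user transmits at a time, and everybody hears it. The main theorem is the following.

\begin{theorem}
\label{th:1}
Let $r\ge\sqrt2$. If $t=Mn/m$ is a positive integer, then the rate
\begin{equation}
\label{eq:rate}
R(M)=\frac{m}{M}\left(1-\frac{M}{m}\right)=\frac{n-t}{t}
\end{equation}
is achievable. For other values of $t$, the lower convex envelope of these $n$ points is achievable. \hfill $\square$
\end{theorem}

\begin{IEEEproof}
A \emph{seating} $\pi$ places the $n$ users in seats $1,\dots,n$, with user $\pi(j)$ in seat $j$. Call the first $t$ seats the \emph{front}.

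\emph{Caching.} Split every packet into equal pieces, one for each seating. Piece $\pi$ is cached by the users who sit in the front in $\pi$. A user occupies all seats equally often, so it stores a fraction $t/n=M/m$ of the library. Write $V_u[\pi]$ for the pieces labelled $\pi$ of the segment $V_u$.

\emph{Delivery.} There is one round for each seat $j>t$. Let the users in the $t$ seats $2,\dots,t,j$ rotate through these seats while the others stay put. This partitions the seatings into cycles of length $t$. For each cycle $\mathcal{C}$, the user in seat $1$ sends the bitwise sum
\begin{equation}
\label{eq:xor}
\bigoplus_{\pi\in\mathcal{C}} V_{\pi(j)}[\pi].
\end{equation}
The sender never leaves the front, so it knows every term. A rotating user is in seat $j$ once per cycle and in the front the rest of the time. Hence it knows every term except its own, which it recovers.

Thus round $j$ delivers $V_{\pi(j)}[\pi]$ to user $\pi(j)$ for every seating $\pi$, and the $n-t$ rounds supply all the missing pieces. A round has one transmission for every $t$ seatings, so its rate is $1/t$. This proves (\ref{eq:rate}).

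A point of the envelope is a convex combination of two of these points. It is achieved by dividing every packet in the same proportions and applying one code to each part.
\end{IEEEproof}

The code has zero error and works for all $L$ and $L'$. For $t=1$ the only rotating seat is $j$ and the delivery is uncoded. For $t=n$ there are no rounds.

\begin{corollary}
\label{cor:1}
For $r\ge\sqrt2$ and $R(M)$ as in Theorem~\ref{th:1}, the throughput $T(M)=C_r/R(M)$ is achievable. \hfill $\square$
\end{corollary}

\begin{IEEEproof}
Sending the messages one after another takes $R(M)F/C_r$ channel uses.
\end{IEEEproof}

All the converse results follow from one lemma, which holds for every range $r$. In it, $o(1)$ denotes a term that vanishes as $B\to\infty$ and then $L\to\infty$.

\begin{lemma}
\label{lem:1}
For any codes with vanishing error probability and any $s$ users, there is a demand for which the collection $Y$ of messages received by these users satisfies
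\begin{equation}
\label{eq:lemma}
\frac{H(Y)}{F}\ge\sum_{k=1}^{s}\left(1-\frac{kM}{m}\right)-o(1).
\end{equation}
\hfill $\square$
\end{lemma}

\begin{IEEEproof}
Call the users $1,\dots,s$, and fix $N=m\lfloor L/L'\rfloor$ disjoint segments of the library. We choose the requests among them, one at a time. Given the first $k-1$ requests, let
\[
G_k=(Z_1,\dots,Z_k,V_1,\dots,V_{k-1}).
\]
Then $H(G_k)\le kMBL+(k-1)F=(kM/m+o(1))NF$. The entropies of the $N$ segments given $G_k$ add up to at least $NF-H(G_k)$. Let user $k$ request the segment for which this entropy is largest, so that
\[
H(V_k\mid G_k)\ge (1-kM/m-o(1))F.
\]
Fix the requests of the remaining users arbitrarily. User $k$ decodes $V_k$ from $Y$ and $Z_k$, so $H(V_k\mid Y,G_k)=o(1)F$ by Fano's inequality. By the chain rule,
\begin{align*}
H(Y)&\ge I(Y;Z_1,V_1,\dots,Z_s,V_s)\ge\sum_{k=1}^s I(Y;V_k\mid G_k)\\
&=\sum_{k=1}^s H(V_k\mid G_k)-o(1)F,
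\end{align*}
which gives (\ref{eq:lemma}).
\end{IEEEproof}

The sum in (\ref{eq:lemma}) is largest when it contains exactly the nonnegative terms. We denote this value by
\[
\rho(M)=\sum_{k=1}^{\lfloor m/M\rfloor}\left(1-\frac{kM}{m}\right).
\]

\begin{theorem}
\label{th:2}
For $r\ge\sqrt2$,
\[
R^*(M)\ge\max\left\{\rho(M),\ \frac{n}{n-1}\left(1-\frac Mm\right)\right\}.
\]
\hfill $\square$
\end{theorem}

\begin{IEEEproof}
Consider codes of rate at most $R$. For the first term, apply Lemma~\ref{lem:1} to $\lfloor m/M\rfloor\le n$ users and note that $H(Y)\le RF$. For the second, apply it to the single user with the largest $R_u$. The messages of the other users have at most $\frac{n-1}{n}RF$ bits in total.
\end{IEEEproof}

This contains \cite[Th.~2]{JCM13}, because for every $1\le s\le m$,
\begin{equation}
\label{eq:cutset}
\rho(M)\ge s-\frac{s^2M}{m}\ge s-\frac{s}{\lfloor m/s\rfloor}M .
\end{equation}

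\begin{corollary}
\label{cor:2}
For $r\ge\sqrt2$ and integer $t$, we have $R(M)\le2R^*(M)$ and $T^*(M)\le2T(M)$. \hfill $\square$
\end{corollary}

\begin{IEEEproof}
Write $q=m/M=s+\theta$, with $s$ an integer and $0\le\theta<1$. Then
\begin{equation}
\label{eq:half}
2\rho(M)=2s-\frac{s(s+1)}{q}=q-1+\frac{\theta(1-\theta)}{q}\ge q-1,
\end{equation}
and $q-1=R(M)$. The second claim follows since only one user can transmit at a time.
\end{IEEEproof}

The corresponding constant in \cite{JCM13} is larger than $4$.\footnote{It equals $1/(x(1-x/A))$, where $A=\sqrt{M/(M+1)}$ and $x=M(1-A)$. Since $0<x/A=\sqrt{M^2+M}-M<1/2$, the denominator lies in $(0,A/4]$.}

\subsection{Transmission range $r<\sqrt2$}

Following \cite{JCM13}, partition the network into square clusters of $g_c\ge m/M$ users, such that any two users of a cluster are within range. Color the clusters with $K$ colors so that clusters of equal color do not interfere. For squares of side $r/\sqrt2$ one may take $K=(\lceil\sqrt2(1+\Delta)\rceil+1)^2$ and color with period $\sqrt K$ in both directions. Clusters of equal color are then at distance at least $(\sqrt K-1)r/\sqrt2\ge(1+\Delta)r$.

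\begin{theorem}
\label{th:3}
If $t=Mg_c/m$ is a positive integer, then the throughput
\[
T(M)=\frac{C_r}{K\,R(M)}
\]
is achievable. For other values of $t$, the same holds with $R(M)$ replaced by the lower convex envelope of its values at integer $t$. \hfill $\square$
\end{theorem}

\begin{IEEEproof}
Apply Theorem~\ref{th:1} in each cluster, with $g_c$ in place of $n$. The rate is still $m/M-1$ at integer $t$. Activate the colors in turn, each for $R(M)F/C_r$ channel uses.
\end{IEEEproof}

\begin{theorem}
\label{th:4}
Let $r<\sqrt2$, and suppose that the caches within distance $r$ of each user hold the whole library. Then
\[
T^*(M)\le\frac{C_r\lceil64/\Delta^2\rceil}{\rho(M)}.
\]
\hfill $\square$
\end{theorem}

\begin{IEEEproof}
Fix a user $c$. By the hypothesis, at least $m/M$ users lie within distance $r$ of $c$. Apply Lemma~\ref{lem:1} to $\lfloor m/M\rfloor$ of them.

Every transmitter that they hear lies within $2r$ of $c$. Two transmitters heard in the same channel use are more than $\Delta r$ apart, since a receiver of the first is closer than $r$ to it and at least $(1+\Delta)r$ away from the second. The disks of radius $\Delta r/2$ around these transmitters are therefore disjoint, and they lie in a disk of radius $(2+\Delta/2)r$. For $\Delta\le4$, comparing areas shows that there are at most $(4+\Delta)^2/\Delta^2\le64/\Delta^2$ of them. For $\Delta>4$ there is at most one, since two would be within $4r$ of each other.

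Hence $(\rho(M)-o(1))F\le H(Y)\le\lceil64/\Delta^2\rceil\,C_r\,t_s$, which is the claim.
\end{IEEEproof}

By (\ref{eq:cutset}), this contains \cite[Th.~4]{JCM13}. For integer $t=Mg_c/m$, Theorems~\ref{th:3} and~\ref{th:4} together with (\ref{eq:half}) give
\begin{equation}
\label{eq:final}
\frac1K\cdot\frac{C_rM}{m-M}\ \le\ T^*(M)\ \le\ 2\left\lceil\frac{64}{\Delta^2}\right\rceil\frac{C_rM}{m-M}.
\end{equation}

\section{An Example}
\label{sec:example}

Take $n=m=5$ and $M=3$, so that $t=3$. Users $1,\dots,5$ request segments called $a,b,c,d,e$. We write a seating as a word, with a bar after the front seats. For instance, the piece labelled $123|45$ is cached by users $1$, $2$ and $3$.

In round $4$, the users in seats $2,3,4$ rotate. The cycle through $123|45$ makes user $1$ send
\[
d[123|45]\oplus b[134|25]\oplus c[142|35].
\]
User $4$ is in the front in the last two labels, so it cancels those terms and obtains $d[123|45]$. Users $2$ and $3$ decode their terms in the same way.

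In round $5$, the users in seats $2,3,5$ rotate. The cycle through the same seating gives
\[
e[123|45]\oplus b[135|42]\oplus c[152|43].
\]
Both users who lacked piece $123|45$ of their segments now have it.

Each round sends $40$ sums of $F/120$ bits, so the rate is $1/3+1/3=2/3$. Theorem~\ref{th:2} gives the lower bound $1/2$.

\section{Discussions}
\label{sec:disc}

The proof of Theorem~\ref{th:1} gives a meaning to both parts of the formula $(n-t)/t$. The numerator is the number of back seats, and the denominator is the length of a cycle. The earlier proof \cite{JCM16,YWSC} uses two levels of splitting and obtains the cache fraction and the rate from
\[
\frac{\binom{n-1}{t-1}}{\binom nt}=\frac tn
\qquad\text{and}\qquad
\frac{n\binom{n-1}{t}}{t\binom nt}=\frac{n-t}{t}.
\]
Here one label specifies who caches a piece, who sends it and in which round each user receives it. The second splitting and both computations disappear, and the number of pieces never enters the argument. The proof also shows what the base station is worth. If a base station does the sending, seat $1$ can join the rotation. The cycles then have length $t+1$, which gives the rate $(n-t)/(t+1)$ of \cite{MAN}.

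The price is a finer splitting, into $n!$ pieces rather than $t\binom nt$. This does not affect the theorem, but we do not propose it for implementation. Gluing together the pieces that have the same user in seat $1$ and the same set of users in the front gives back the placement of \cite{JCM16}. Each sum (\ref{eq:xor}) is then a fragment of one of the messages used there, up to the order of the bits within the glued pieces.

On the converse side, the gap analysis of \cite{JCM16} distinguishes six parameter regimes, and its bound grows like $1/M$ for small caches. Counting segments instead of files, and using the bound of \cite{YMA}, reduces the analysis for integer $t$ to the single identity (\ref{eq:half}). The factor $2$ relies on the regime $L\to\infty$ of \cite{JCM13}. We make no such claim for whole-file requests from a small library, where a factor $4$ is known \cite{YWSC}.

Finally, the range enters (\ref{eq:final}) only through the link rate $C_r$, and Corollaries~\ref{cor:1} and~\ref{cor:2} give the same expression without reuse, up to a constant factor. For $M\ll m$, the optimal throughput is thus of order $C_rM/m$ in both cases. This is the conclusion of \cite{JCM13} that the gains of spatial reuse and coded multicasting do not cumulate.

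\end{document}
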